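# Equivalence and singularity of mixed semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed semimartingale is a sum of stochastic integrals with different fractional kernels. We determine what one path of such a process reveals about its coefficients. There may be any number of correlated components, and their volatilities may depend on the past of the process, which is then in general neither Gaussian nor a semimartingale. Two such laws are equivalent on the set of paths along which their covariance operators differ by a Hilbert–Schmidt operator, and singular on its complement. We also obtain the likelihood ratio and two-sided entropy bounds. In explicit form, the criterion is a condition on spot spectral densities together with a Sobolev condition that only rough volatility can violate. The proof rests on an innovation theorem that holds even when the equation for the innovation cannot be solved by Young integration.

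## 1. Introduction

The sum $\sigma B+\rho B(H)$ of a Brownian motion and an independent fractional Brownian motion is locally equivalent in law to $\sigma B$ if $H>\frac34$ and to $\rho B(H)$ if $H<\frac14$ [5, 7, 19]. Chong, Delerue and Mies [8] found that correlation changes the picture. A positive cross-covariance acts like a third, fictitious fractional Brownian motion with parameter $\bar H=\frac12(H+\frac12)$, and the sum has the law of three independent components. They also constructed rate-optimal estimators for *mixed semimartingales*, in which $\sigma$ and $\rho$ are stochastic.

The equivalence results and lower bounds in these papers are computations with Gaussian measures. They do not say what can be identified at a given non-Gaussian model. In this paper, we answer that question for the equation

$$
Y_t=\int_0^t g_{\mathsf H}(t-s)\,b_s(Y)\,ds+\sum_{j=0}^J\int_0^t g_{\mathsf H+\alpha_j}(t-s)\,\rho^j_s(Y)\,dB_s,\qquad t\in[0,T].\tag{1.1}
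$$

Here $Y$ is $d$-dimensional, $B$ is a standard Brownian motion of any finite dimension, and $0=\alpha_0<\alpha_1<\dots<\alpha_J$. For scalar $H$ we put $g_H(t)=t^{H-1/2}/\Gamma(H+\frac12)$. For $\mathsf H\in(0,1)^d$, $g_{\mathsf H+\alpha_j}$ is the diagonal matrix with entries $g_{\mathsf H_i+\alpha_j}$. Volatility factors, rough or not and with or without leverage, can be included as coordinates of $Y$.

We assume that the coefficients are measurable and bounded, that $\rho^0(\rho^0)^\top$ is uniformly positive definite, and that $b_s(y)$ and $\rho_s^j(y)$ are Lipschitz for the norm $\sup_{u\le s}|y_u|$, uniformly in $s$.

**Theorem 1.1.** *Let $P$ and $\tilde P$ be the laws of two such models, with the same $\mathsf H$ and the same exponents $\alpha_j\ne\frac12$. Put $\delta^{jk}=\rho^j(\rho^k)^\top-\tilde\rho^j(\tilde\rho^k)^\top$. Let $E$ be the set of paths $y$ with the following two properties.*

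*(a) For every $\beta\in[0,\frac12]$ and almost every $t$,*
$$\sum_{j,k:\ \alpha_j+\alpha_k=\beta}e^{\mathrm i\pi(\alpha_k-\alpha_j)/2}\,\delta^{jk}_t(y)=0.$$

*(b) Whenever $0<\alpha_j+\alpha_k<\frac12$, the function $t\mapsto\delta_t^{jk}(y)$ belongs to the Sobolev space $W^{1/2-\alpha_j-\alpha_k,\,2}(0,T)$.*

*Then the restrictions of $P$ and $\tilde P$ to $E$ are equivalent, and their restrictions to $E^c$ are mutually singular.*

Using a common list of exponents is no restriction, because coefficients may vanish. Models with different $\mathsf H$ are singular (Section 6). The condition $\alpha_j\ne\frac12$ is needed only for this explicit description of $E$.

Condition (a) says that the spot spectral densities $\sum_{j,k}(\mathrm i\omega)^{-\alpha_j}(-\mathrm i\omega)^{-\alpha_k}\rho^j_t(\rho_t^k)^\top$ of the two models differ by a function that is square integrable at infinity. It contains the thresholds $\frac14$ and $\frac34$. Condition (b) is automatic for coefficients as regular as Brownian paths. Under rough volatility [12] it can fail, and a path then reveals more than its spot spectrum. For instance, the fictitious component of [8] can be told from a real one exactly when volatility has Hurst parameter at most $H\wedge(1-H)$ (Corollary 3.3).

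Theorem 1.1 follows from a criterion for general Volterra equations (Theorem 2.2). For deterministic kernels, this criterion is the Feldman–Hájek theorem [11, 14]. For diffusions it is Girsanov's theorem [15, 18]. The earlier work on changes of kernel that we know of is Gaussian. It includes the equivalence results of [3, 19] and the likelihood asymptotics of [6, 9]. Closest to our approach is [5], which obtains innovations for Gaussian mixed processes with weakly singular covariance. In the martingale problem of [1], the kernel is fixed.

We borrow triangular factorization from [13] and the idea of freezing coefficients along the observed path from conditionally Gaussian filtering [18]. Adjusting a martingale so that its bracket takes a prescribed value is a device from martingale limit theory [4, 10]. The main difficulty is an innovation problem in the sense of [2], but with a drift that is not a function. We solve it by a dyadic recursion for conditional variances, in the spirit of stochastic sewing [16].

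Section 2 states the general results and Section 3 their statistical consequences. Sections 4–6 contain the proofs, and Appendix A the kernel estimates. We do not treat jumps, degenerate leading coefficients or rates of convergence. The notation $\lesssim$ hides constants that depend only on the constants in the assumptions.

## 2. Innovations and likelihood ratios

Fix $\alpha,\gamma\in(0,\frac12)$. Let $\|x\|_t$ be the $\gamma$-Hölder seminorm on $[0,t]$, and let $\mathcal X$ be the closure under $\|\cdot\|_T$ of the smooth $\mathbb R^d$-valued paths starting at $0$.

A *kernel* is a pair $A=(\sigma,a)$ of measurable matrix-valued functions $\sigma_s$ and $a(r,s)$, $0\le s<r\le T$, such that

$$|A|_t=\sup_{s\le t}\Big(|\sigma_s|+\sup_{r>s}(r-s)^{1-\alpha}|a(r,s)|\Big)$$

is finite for $t=T$. We call $(\sigma_s,a(\cdot,s))$ its column $s$. A kernel acts on every $L^q[0,T]$ by $(Af)(r)=\sigma_rf(r)+\int_0^ra(r,s)f(s)\,ds$. A random kernel is *predictable* if its columns are, and *bounded* if $|A|_T$ is. For such a kernel, define

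$$(A\bullet B)_t=\int_0^t\Big(\sigma_s+\int_s^ta(r,s)\,dr\Big)dB_s .$$

Fubini's theorem gives $A\bullet(B+\int w)=A\bullet B+\int Aw$, where $\int w$ denotes the indefinite time integral.

The *covariance operator* of $A$ is $C=AA^*$ on $L^2[0,T]$. It is the sum of multiplication by $c_s=\sigma_s\sigma_s^\top$ and the self-adjoint integral operator given below the diagonal by

$$k(r,s)=a(r,s)\sigma_s^\top+\int_0^sa(r,u)a(s,u)^\top du.\tag{2.1}$$

The pair $(c,k)$ is again a kernel, and its column $s$ involves only the columns of $A$ up to $s$.

Put $[A]_t^2=\int_0^t\int_s^T|a(r,s)|^2\,dr\,ds$ if $\sigma=0$ a.e. on $[0,t]$, and $[A]_t=\infty$ otherwise. For self-adjoint operators, $|C|_t$ and $[C]_t$ refer to $(c,k)$. Weakly singular integral operators are compact, and nonzero multiplication operators are not. Hence such an operator is Hilbert–Schmidt if and only if $[\,\cdot\,]_T$ is finite.

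We consider the equation

$$X=\int b(X)+A(X)\bullet B.\tag{2.2}$$

**Assumption (REG).** The functionals $b$ and $A$ are jointly measurable, and there are $K,\varepsilon>0$ such that, for all $s$ and all $x,x'\in\mathcal X$,

$$|b_s(x)|+|A(x)|_T\le K,\qquad c_s(x)\ge\varepsilon\,\mathrm{Id},$$
$$|b_s(x)-b_s(x')|+|A(x)-A(x')|_s\le K\|x-x'\|_s .$$

By Lemma A.2, (2.2) has a unique strong solution. We denote its law on $\mathcal X$ by $P$, and the covariance operator of $A(x)$ by $C(x)$.

**Theorem 2.1.** *Suppose that (REG) holds.*

1. *There is a unique $d\times d$ kernel $L(x)=(c^{1/2}(x),\ell(x))$ with covariance $C(x)$, and $(b,L)$ satisfies (REG).*
2. *$P$ is also the law of the solution of*
$$X=\int b(X)+L(X)\bullet W,\tag{2.3}$$
*where $W$ is a $d$-dimensional Brownian motion. In particular, $P$ depends only on $b$ and $C$.*
3. *In (2.3), $X$ and $W$ generate the same completed filtration.*

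Thus, under $P$, the *innovation* $W$ is a nonanticipative functional of the path. Part 3 is the delicate one. In model (1.1), solving (2.3) for $W$ by iteration means multiplying a coefficient of regularity just below $\min_i\mathsf H_i$ by a distribution of regularity just below $\alpha_1-\frac12$. This product has no pathwise meaning when $\min_i\mathsf H_i+\alpha_1\le\frac12$.

**Theorem 2.2.** *Let $(b,A)$ and $(\tilde b,\tilde A)$ satisfy (REG), and let*
$$E=\{x\in\mathcal X: C(x)-\tilde C(x)\text{ is Hilbert–Schmidt}\}.$$
*Then $P$ and $\tilde P$ are equivalent on $E$ and mutually singular on $E^c$. On $E$,*

$$\frac{d\tilde P}{dP}=\exp\Big(-\int_0^Tw_s^\top dW_s-\frac12\int_0^T|w_s|^2ds\Big),\tag{2.4}$$

*where $w=\tilde L^{-1}(b-\tilde b+z)$ and $z_r=\int_0^r(\ell-\tilde\ell)(r,s)\,dW_s$ are defined by localization. If $b=\tilde b$, then, with values in $[0,\infty]$,*

$$\mathrm{KL}(P\,\|\,\tilde P)\asymp \mathbb E_P\big[\|C-\tilde C\|_{\mathrm{HS}}^2\big].\tag{2.5}$$

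For absolute continuity, one of the two processes need not solve an equation.

**Theorem 2.3.** *On any filtered space, let $X=\int b+A\bullet B$. Suppose that $b$ is predictable and a.s. square integrable, and that $A$ is a bounded predictable kernel with $c\ge\varepsilon\,\mathrm{Id}$. Let $(\tilde b,\tilde A)$ satisfy (REG). If $\tilde P(\Gamma)=0$, then*
$$\mathbb P\big(X\in\Gamma,\ AA^*-\tilde C(X)\text{ is Hilbert–Schmidt}\big)=0 .$$

**Remark 2.4.** Apart from (2.5), Theorem 2.2 remains true if (REG) holds only on bounded sets of paths and the solutions do not explode. To see this, evaluate the coefficients at time $s$ on the path $(1\wedge N/\|x\|_s)\,x$. The new coefficients satisfy (REG). By Lemma A.2, the laws are unchanged on $\{\|x\|_T<N\}$, and we let $N\to\infty$.

## 3. Identification from high-frequency observations

In this section, the models are as in Theorem 1.1 and $\Delta_n\to0$.

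**Corollary 3.1.** *For testing $P$ against $\tilde P$ from $\{Y_{i\Delta_n}:i\le T/\Delta_n\}$, the smallest sum of the two error probabilities converges to $\int_E(1\wedge d\tilde P/dP)\,dP$. In particular, a consistent test exists if and only if $P(E)=0$.*

Next, consider the scalar model of [8] with path-dependent coefficients,

$$Y_t=\int_0^tb_s\,ds+\int_0^t\sigma_s\,dB_s+\int_0^tg_H(t-s)(\rho_s\,dB_s+\rho_s'\,dB_s').$$

Let $\lambda=\sigma\rho$ and $\varpi=\rho^2+\rho'^2$. Ellipticity means that $\sigma^2$ (if $H>\frac12$) or $\varpi$ (if $H<\frac12$) is bounded away from zero.

**Corollary 3.2.** *For two such models with the same $H\ne\frac12$, $E$ is the set of paths along which the following processes agree almost everywhere:*

| $H<\frac14$ | $\frac14\le H\le\frac34$ | $H>\frac34$ |
|---|---|---|
| $\lambda,\ \varpi$ | $\sigma^2,\ \lambda,\ \varpi$ | $\sigma^2,\ \lambda$ |

So for given $H$, the list of quantities estimated in [8] is complete at every such model, Gaussian or not. The representation by three independent components is less stable. Let $\sigma,\rho\in C^1(\mathbb R)$ be bounded above and below by positive constants, with bounded and strictly positive derivatives. With independent Brownian motions $B,B',B''$, compare

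$$Y_t=\int_0^t\sigma(V_s)\,dB_s+\int_0^tg_H(t-s)\rho(V_s)\,dB_s$$

and

$$\tilde Y_t=\int_0^t\sigma(V_s)\,dB_s+\int_0^tg_{\bar H}(t-s)\sqrt{2\sin(\pi\bar H)\,\sigma\rho(V_s)}\,dB_s'+\int_0^tg_H(t-s)\rho(V_s)\,dB_s''.$$

We consider two specifications of $V$:

* (i) $V_t=\int_0^tg_{H_V}(t-s)\,dB^V_s$ for a further independent Brownian motion $B^V$ and some $H_V\in(0,1)$.
* (ii) $V$ is the solution itself, and $H_V=H\wedge\frac12$.

**Corollary 3.3.** *In both cases, the laws of $Y$ and $\tilde Y$ are equivalent if $H_V>H\wedge(1-H)$ and singular otherwise. In particular, in the local volatility case (ii), they are equivalent for every $H>\frac12$ and singular for every $H<\frac12$.*

The singularity in case (ii) lies exactly on the boundary $\mathsf H+\alpha_j=\frac12$ of the Young regime.

**Corollary 3.4.** *Let all $\mathsf H_i$ equal $\frac12$, and let $\tilde P$ be the law of the solution of $dY=\rho^0(Y)\,dB$. The canonical process is a local martingale under some measure equivalent to $P$ if and only if $P(E)=\tilde P(E)=1$. That measure is then $\tilde P$.*

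**Remark 3.5.** Correlation can also restore the semimartingale property. For $\frac58<H<\frac34$ and $\sigma,\rho$ as above, the equation $Y_t=\int_0^t\sigma(Y_s)\,dB_s+\int_0^tg_H(t-s)\rho(Y_s)\,dB'_s$ has no equivalent martingale measure, since (a) fails at $\beta=2H-1$. Now add the term
$$-\int_0^tg_{2H-1/2}(t-s)\,\frac{\rho^2(Y_s)}{2\sin(\pi H)\,\sigma(Y_s)}\,dB_s .$$
Then (a) and (b) hold, and $Y$ is equivalent in law to a diffusion.

## 4. Proof of Theorem 2.1

Two facts are used repeatedly. First, if $A$ is square and $\sigma^{-1}$ is bounded, the Neumann series gives a causal inverse $A^{-1}$ on every $L^q$. Its norm is controlled by $|A|_T$ and $\sup_s|\sigma_s^{-1}|$.

Second, if $c\ge\varepsilon\,\mathrm{Id}$, put $p=\sigma^\top c^{-1/2}$, so that $p^\top p=\mathrm{Id}$. Then

$$A=A_0p^\top+R,\qquad A_0=Ap=(c^{1/2},ap),\qquad Rp=0,\qquad C=A_0A_0^*+RR^*,\tag{4.1}$$

and the first component of the kernel $R$ vanishes. In particular, $C\ge A_0A_0^*\gtrsim\mathrm{Id}$.

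Part 1 of the theorem now follows from Lemma A.3. Part 2 follows from the next result.

**Proposition 4.1.** *Let $b$ be as in (REG). Let $\bar A(\omega,x)$ be a predictable kernel that satisfies (REG) uniformly in $\omega$ and whose covariance $C(x)$ does not depend on $\omega$. Then the law of the solution of $X=\int b(X)+\bar A(X)\bullet B$ is determined by $b$ and $C$.*

*Proof.* Let $t_i=iT/n$, with $n$ a power of $2$. Let $\Pi_nx$ be the polygonal interpolation of $x$ on this grid, delayed by one step. Then $\|\Pi_nx\|_t\lesssim\|x\|_t$ and $\Pi_nx\to x$ in $\mathcal X$. Moreover, $\Pi_nx$ on $[0,t_i]$ depends only on $x_{t_1},\dots,x_{t_{i-1}}$. Define recursively
$$X^n=\int b(\Pi_nX^n)+\bar A(\Pi_nX^n)\bullet B .$$
By Lemma A.1 and Gronwall's lemma, $\mathbb E\|X^n-X\|_T^q\lesssim\mathbb E\|\Pi_nX-X\|_T^q\to0$ for a large fixed $q$. It therefore suffices to determine the law of the grid values of $X^n$.

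Let $\xi_i$ be the increment of $\bar A(\Pi_nX^n)\bullet B$ over $[t_{i-1},t_i]$. The grid values are a triangular function of $\xi=(\xi_1,\dots,\xi_n)$, and this function is determined by $b$. Regard $f\in(\mathbb R^d)^n$ as a step function. Then $f^\top\xi=\int_0^T(\bar A^*f)_s^\top dB_s$ is the terminal value of a martingale with bounded bracket
$$\langle f,C(\Pi_nX^n)f\rangle=:f^\top G(\xi)f .$$
The block matrix $G$ is bounded, positive definite and determined by $(b,C)$. Its block $G_{ij}$ depends only on the $\xi_l$ with $l<i\wedge j$. The exponential martingale gives

$$\mathbb E\exp\big(\mathrm if^\top\xi+\tfrac12f^\top G(\xi)f\big)=1\qquad\text{for all }f.\tag{4.2}$$

We show by induction on $n$ that (4.2) determines the law of $\xi$. The first block column of $G$ is constant. Let $\xi'=\xi_{>1}-G_{>1,1}G_{11}^{-1}\xi_1$, and let $G'$ be the Schur complement of $G_{11}$. After a linear change of $f$, (4.2) reads
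$$\mathbb E\big[e^{\mathrm if_1^\top\xi_1}\exp(\mathrm if'^\top\xi'+\tfrac12f'^\top G'f')\big]=e^{-f_1^\top G_{11}f_1/2}.$$
Taking $f'=0$ gives $\xi_1\sim N(0,G_{11})$. By uniqueness of Fourier transforms in $f_1$, the second exponential has conditional expectation $1$ given $\xi_1$. By continuity, this holds a.s. for all $f'$ at once. This is (4.2) for $(\xi',G')$ given $\xi_1$, and $G'$ has the same triangular dependence as $G$. ∎

*Proof of Part 3.* Let $\mathcal F_t$ and $\mathcal G_t$ be generated by the null sets and by $W$ and $X$, respectively, up to time $t$. Then $\mathcal G_t\subset\mathcal F_t$, and $L=L(X)$ is $(\mathcal G_t)$-predictable.

For $I=[s,t]$, let $\mathcal H_I=\mathcal F_s\vee\mathcal G_t$. Consider $(\mathcal G_t)$-predictable $\mathbb R^d$-valued processes $f$ that satisfy $|f|\le\bar f$ on $I$ for a deterministic $\bar f\in L^2(I)$. Put
$$U(I)=\int_If^\top dW,\qquad v(I)=\mathbb E\big|U(I)-\mathbb E[U(I)\mid\mathcal H_I]\big|^2 .$$
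For $h\in(0,1]$, let $\kappa\in[0,1]$ be the smallest number such that

$$v(I)\le\kappa\int_I\bar f^2\qquad\text{for all }|I|\le h\text{ and all }(f,\bar f).\tag{4.3}$$

We show that $\kappa=0$ if $h$ is small. Fix $I$, $f$ and $\bar f$, and write $F^2=\int_I\bar f^2$.

**Step 1: Fine partitions.** Let $\mathcal D_n$ be the $n$th dyadic partition of $I$. We claim that

$$\sum_{I'\in\mathcal D_n}v(I')\to0.\tag{4.4}$$

The square root of this sum is a seminorm in $f$, dominated by the norm of $L^2(\Omega\times I)$. By density, we may take $f=c^{1/2}\phi$, where $\phi$ is a bounded $(\mathcal G_t)$-predictable dyadic step process. For large $n$, $U(I')$ is then $\phi^\top$ times the increment of $X-\int b-(0,\ell)\bullet W$ over $I'$. Only the last term can fail to be $\mathcal H_{I'}$-measurable. So $v(I')=O(|I'|^{1+2\alpha})$ by Lemma A.1, which proves (4.4).

**Step 2: The unobserved drift.** Split $I$ at its midpoint $u$ into $I_1$ and $I_2$. The noise before $u$ acts on $X$ during $I_2$ as the drift
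$$\theta(r)=\int_0^u\ell(r,y)\,dW_y,\qquad r\in(u,t].$$
This is a square integrable $L^2(I_2)$-valued random variable. Let $\hat\theta=\mathbb E[\theta\mid\mathcal H_{I_1}]$ and $\eta=\|\theta-\hat\theta\|_{L^2(I_2)}$.

The integral over $[0,s]$ is $\mathcal H_{I_1}$-measurable. On $I_1$, apply (4.3) to the rows of $\ell(r,\cdot)$, which are bounded by a multiple of $(r-y)^{\alpha-1}$. This gives

$$\mathbb E\eta^2\lesssim\kappa\int_u^t(r-u)^{2\alpha-1}dr\lesssim\kappa|I|^{2\alpha}.\tag{4.5}$$

**Step 3: A predictor for the second half.** Let $U_2=U(I_2)$ and $\mu=\mathbb E[U_2\mid\mathcal H_{I_2}]$. We construct an $\mathcal H_I$-measurable $\hat\mu$ such that

$$\mathbb E[(\mu-\hat\mu)^2\mid\mathcal F_u]\lesssim F^2\eta^2.\tag{4.6}$$

Let $w=\mathbf 1_{I_2}L^{-1}((\theta-\hat\theta)\mathbf 1_{I_2})$, so that $\|w\|_{L^2}\lesssim\eta$, and let $D=\exp(-\int w^\top dW-\frac12\int|w|^2)$. Since $\eta$ is $\mathcal F_u$-measurable, $\mathbb E[D\mid\mathcal F_u]=1$. Under $\hat{\mathbb P}=D\cdot\mathbb P$, the process $\hat W=W+\int w$ is a Brownian motion. For $r\in I_2$,
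$$X_r=X_u+\int_u^r\big(\hat\theta(y)+b_y(X)\big)dy+\big((L(X)\mathbf 1_{I_2})\bullet\hat W\big)_r .$$

The data of this equation, namely $\hat\theta$ and $X|_{[0,u]}$, are $\mathcal H_{I_1}$-measurable. By Lemma A.2, $X|_{[0,t]}$ and $\hat U=\int_{I_2}f^\top d\hat W$ are therefore measurable with respect to $\mathcal H_{I_1}$ and the increments of $\hat W$ after $u$. Those increments are $\hat{\mathbb P}$-independent of $\mathcal F_u$. Consequently,
$$\hat\mu:=\hat{\mathbb E}[\hat U\mid\mathcal F_u\vee\mathcal G_t]=\hat{\mathbb E}[\hat U\mid\mathcal H_{I_1}\vee\mathcal G_t]$$
is $\mathcal H_I$-measurable.

To prove (4.6), work conditionally on $\mathcal F_u$. Suppose first that $\eta\le1$. We have $|\hat U-U_2|\lesssim F\eta$, and Bayes' formula gives
$$\hat{\mathbb E}[U_2\mid\mathcal H_{I_2}]-\mu=\frac{\mathbb E[(U_2-\mu)(D-1)\mid\mathcal H_{I_2}]}{\mathbb E[D\mid\mathcal H_{I_2}]}.$$
By the inequalities of Jensen and Hölder, the $L^2$ norm of this ratio is at most
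$$\|U_2-\mu\|_6\,\|D-1\|_6\,\|D^{-1}\|_6\lesssim F\eta .$$

Now suppose that $\eta>1$. The bracket of $\hat U$ is at most $F^2$, so $\hat{\mathbb E}e^{\hat\mu^2/(4F^2)}\le\hat{\mathbb E}e^{\hat U^2/(4F^2)}\le\sqrt2$. The entropy inequality yields
$$\mathbb E\hat\mu^2\le4F^2\big(\mathbb E\log D^{-1}+\log\sqrt2\big)\lesssim F^2\eta^2 .$$
Since $\mathbb E\mu^2\le F^2$, (4.6) holds in this case too.

**Step 4: The recursion.** Predict $U(I)$ by the $\mathcal H_I$-measurable variable $\mathbb E[U(I_1)\mid\mathcal H_{I_1}]+\hat\mu$. The error is $U_2-\mu$ plus an $\mathcal H_{I_2}$-measurable term, and the two are orthogonal. Hence
$$v(I)\le v(I_2)+\big(v(I_1)^{1/2}+\|\mu-\hat\mu\|_2\big)^2 .$$
By (4.3), (4.5) and (4.6), there is a constant $K'$ such that
$$v(I)\le v(I_1)+v(I_2)+K'\kappa|I|^\alpha\int_I\bar f^2 .$$

Iterate this bound and use (4.4). We obtain $v(I)\le K'\kappa F^2\sum_{n\ge0}(2^{-n}h)^\alpha$. Therefore $\kappa\lesssim h^\alpha\kappa$, and $\kappa=0$ for small $h$. Taking $f$ constant shows that $W_t-W_s$ is $\mathcal F_s\vee\mathcal G_t$-measurable whenever $t-s\le h$. By induction, $\mathcal F_t\subset\mathcal G_t$ for all $t$. ∎

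## 5. Proof of Theorems 2.2 and 2.3

*Proof of Theorem 2.3.* We change the measure so that the covariance of $X$ becomes exactly $\tilde C(X)$.

Decompose $A$ as in (4.1), and let $W=\int p^\top dB$. Write $R=R_1+R_2$, where $R_1$ is the part of the kernel with $r-s<h$. Its operator norm is $O(h^\alpha)$. We can thus fix $h$ such that $\tilde C(x)-R_1R_1^*\gtrsim\mathrm{Id}$ for all $x$ and $\omega$. The kernel $R_2$ has bounded Hilbert–Schmidt norm, so $R_2\bullet B=\int\zeta$ with $\zeta$ square integrable.

Let $M(x)$ be the triangular factor of $\tilde C(x)-R_1R_1^*$ from Lemma A.3, and put
$$\bar A(x)=M(x)p^\top+R_1 .$$
Since $R_1p=0$, this kernel has covariance $\tilde C(x)$, and Proposition 4.1 applies to it.

The process $[C-\tilde C(X)]_t$ is adapted, nondecreasing and left-continuous. Let $\tau_N$ be the first time it exceeds $N$, capped at $T$. We have
$$A_0A_0^*-M(X)M(X)^*=C-\tilde C(X)-(RR^*-R_1R_1^*),$$
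and the last term has bounded Hilbert–Schmidt norm. By Lemma A.3, $[A_0-M(X)]_{\tau_N}$ is bounded. By Lemma A.1, $(A_0-M(X))\bullet W=\int z$ on $[0,\tau_N]$, with $z$ square integrable. On this interval, define
$$w=M(X)^{-1}\big(b-\tilde b(X)+\zeta+z\big).$$

Let $\tau$ be the minimum of $\tau_N$ and the first time that $\int|w|^2$ exceeds $N$. By Novikov's criterion, $\tilde B=B+\int pw\mathbf 1_{[0,\tau]}$ is a Brownian motion under a measure $\mathbb Q\sim\mathbb P$. Since $\bar A(X)p=M(X)$, we have
$$X=\int\tilde b(X)+\bar A(X)\bullet\tilde B\qquad\text{on }[0,\tau].$$

Let $\tilde X$ solve this equation on all of $[0,T]$. Its law under $\mathbb Q$ is $\tilde P$ by Proposition 4.1, and $\tilde X=X$ on $[0,\tau]$ by Lemma A.2. Thus

$$\mathbb Q(X\in\Gamma,\ \tau=T)\le\tilde P(\Gamma).\tag{5.1}$$

As $N\to\infty$, the events $\{\tau=T\}$ increase a.s. to $\{[C-\tilde C(X)]_T<\infty\}$. This proves the theorem. ∎

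*Proof of Theorem 2.2.* Equivalence on $E$ follows by applying Theorem 2.3 in both directions.

**Step 1: Singularity.** Let $P_\wedge$ be the minimum of the measures $P$ and $\tilde P$. We must show that $P_\wedge(E^c)=0$. We may assume that $P_\wedge\ne0$ and normalize it to a probability measure.

By Theorem 2.1, the canonical process solves (2.3) under $P$, and its filtration is that of the Brownian motion $W$. The same holds for $\tilde W$ under $\tilde P$. Apply martingale representation and Girsanov's theorem for absolutely continuous measures [15, Theorem III.3.11]. Under $P_\wedge$, we obtain
$$W=V+\int u,\qquad\tilde W=\tilde V+\int\tilde u .$$
Here $V$ and $\tilde V$ are Brownian motions in the canonical filtration, and $u,\tilde u$ are predictable and a.s. square integrable. Stochastic integrals are preserved under absolutely continuous changes of measure, so

$$X=\int(b+Lu)+L\bullet V=\int(\tilde b+\tilde L\tilde u)+\tilde L\bullet\tilde V.\tag{5.2}$$

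By Lemma A.1, the martingale $\int c^{1/2}dV-\int\tilde c^{1/2}d\tilde V$ has zero quadratic variation, so it vanishes. Hence $c=\tilde c$ a.e. and $V=\tilde V$. Now (5.2) shows that $(0,\ell-\tilde\ell)\bullet V$ has an adapted square integrable derivative. Part 3 of Lemma A.1 gives $[L-\tilde L]_T<\infty$. By Lemma A.3, $[C-\tilde C]_T<\infty$ holds $P_\wedge$-a.s.

**Step 2: The density.** Apply the proof of Theorem 2.3 with $A=L$ and $B=W$. Then $R=0$, $M=\tilde L$, and $w$ is the process in (2.4). Let $D$ denote the right-hand side of (2.4). By (5.1), $d\tilde P/dP\ge D$ on $E$. Exchanging the two models gives $dP/d\tilde P\ge\tilde D$, where $\tilde D$ is built from $\tilde W$ and $\tilde w$.

By Step 1, $\tilde W=W+\int(\tilde u-u)$ on $E$. Subtracting the two equations (2.3) gives $\tilde L(\tilde u-u)=b-\tilde b+z$. So $\tilde W=W+\int w$, and by symmetry $\tilde w=-w$. It follows that $\tilde D=1/D$, and both inequalities are equalities.

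**Step 3: Entropy.** If $P(E)<1$, both sides of (2.5) are infinite. Otherwise, $\mathrm{KL}(P\,\|\,\tilde P)=\frac12\mathbb E_P\int_0^T|w|^2$. This is immediate from (2.4) if the right-hand side is finite. If it is infinite, stop the positive supermartingale in (2.4) and use Jensen's inequality. Finally, Lemmas A.1 and A.3 give
$$\mathbb E_P\int_0^T|w|^2\asymp\mathbb E_P\int_0^T|z|^2=\mathbb E_P[L-\tilde L]_T^2\asymp\mathbb E_P[C-\tilde C]_T^2 .\qquad∎$$

## 6. Proof of Theorem 1.1 and Corollaries 3.1–3.4

*Proof of Theorem 1.1.* **Step 1: Reduction to Theorem 2.2.** Let $\mathcal I^a$ be the Riemann–Liouville integral of order $a$, which is a derivative if $a<0$. Choose $\alpha<\alpha_1\wedge\frac12$ and $\gamma>\frac12-\min_i\mathsf H_i$.

The map $x\mapsto(\mathcal I^{\mathsf H_i-1/2}x^i)_i$ is causal and injective. It is bounded from $\|\cdot\|_t$ to the supremum norm on $[0,t]$, by Marchaud's formula in the case of negative orders. By the stochastic Fubini theorem, $Y$ is the image under this map of the solution $X$ of (2.2) with $A=\sum_j\mathcal I^{\alpha_j}\rho^j$. This equation satisfies (REG).

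The quadratic variation of $X^i=\mathcal I^{1/2-\mathsf H_i}Y^i$ is positive. It would be zero under a model with a larger $\mathsf H_i$, which is why different leading parameters give singular laws.

By Theorem 2.2, it remains to prove a deterministic statement: for bounded $\delta^{jk}$, the operator
$$C-\tilde C=\sum_{j,k}\mathcal I^{\alpha_j}\delta^{jk}(\mathcal I^{\alpha_k})^*$$
is Hilbert–Schmidt if and only if (a) and (b) hold. We can argue entry by entry. Both properties require $\delta^{00}=0$, which we now assume.

Write $\beta_{jk}=\alpha_j+\alpha_k$. A term with $\beta_{jk}>\frac12$ has a kernel of order $|r-s|^{\beta'-1}$ for some $\beta'>\frac12$, so it is Hilbert–Schmidt. We discard these terms. In the remaining ones, $0<\beta_{jk}\le\frac12$ and $\alpha_j,\alpha_k<\frac12$.

**Step 2: Passage to the real line.** Let $J_a$ be the Fourier multiplier $(1+\mathrm i\omega)^{-a}$. For $a>0$, this is convolution with $e^{-t}t_+^{a-1}/\Gamma(a)$. Put $f^{jk}(t)=e^{-2t}\delta^{jk}_t\mathbf 1_{[0,T]}(t)$ and
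$$S=\sum_{j,k}J_{\alpha_j}f^{jk}J_{\alpha_k}^* .$$
The compression of $S$ to $[0,T]$ is $e^{-t}(C-\tilde C)e^{-t}$, and $\mathbf 1_{(T,\infty)}J_a\mathbf 1_{[0,T]}$ is Hilbert–Schmidt. So $C-\tilde C$ is Hilbert–Schmidt if and only if $S$ is. By Plancherel's theorem,
$$\|S\|_{\mathrm{HS}}^2=\frac1{4\pi^2}\int_{\mathbb R} q_\nu(\hat f(\nu))\,d\nu,$$
where, for a complex array $z=(z_{jk})$,
$$q_\nu(z)=\int_{\mathbb R}\Big|\sum_{j,k}z_{jk}(1+\mathrm i\omega)^{-\alpha_j}(1-\mathrm i(\omega-\nu))^{-\alpha_k}\Big|^2d\omega .$$

**Step 3: The quadratic form.** As $\omega\to\pm\infty$, the factor multiplying $z_{jk}$ equals
$$|\omega|^{-\beta_{jk}}e^{\pm\mathrm i\pi(\alpha_k-\alpha_j)/2}\big(1+O(|\omega|^{-1})\big).$$
Hence $q_\nu(z)<\infty$ if and only if $z$ lies in the subspace $\mathcal N$ on which $\sum_{\beta_{jk}=\beta}e^{\pm\mathrm i\pi(\alpha_k-\alpha_j)/2}z_{jk}=0$ for both signs and every $\beta$. Moreover, $\hat f\in\mathcal N$ a.e. if and only if $f\in\mathcal N$ a.e. Since $f$ is real, this is condition (a).

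Let $z\in\mathcal N$. For bounded $\nu$, we have $q_\nu(z)\lesssim|z|^2$. For large $\nu>0$, substitute $\omega=\nu x$ and put $z'_{jk}=\nu^{-\beta_{jk}}z_{jk}$. Then $z'\in\mathcal N$ and
$$q_\nu(z)=\nu\int_{\mathbb R}\Big|\sum_{j,k}z'_{jk}(\nu^{-1}+\mathrm ix)^{-\alpha_j}(\nu^{-1}-\mathrm i(x-1))^{-\alpha_k}\Big|^2dx .$$
This integral is $O(|z'|^2)$. Indeed, the singularities at $0$ and $1$ are integrable, and the integrand is $O(|z'|^2x^{-2})$ at infinity.

For a lower bound, restrict the integral to $[2,3]$. The functions $x^{-\alpha_j}(x-1)^{-\alpha_k}$ are analytic on $(1,\infty)$ and linearly independent. To see the independence, write a vanishing combination as $\sum_k(x-1)^{-\alpha_k}p_k(x)$, with each $p_k$ analytic at $1$. The $\alpha_k$ are distinct modulo $1$, so the leading terms as $x\downarrow1$ cannot cancel. Thus every $p_k$ vanishes, and so do all coefficients. The integral is therefore bounded below by a multiple of $|z'|^2$ for large $\nu$.

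Negative $\nu$ are handled by complex conjugation. Altogether,
$$q_\nu(z)\asymp\sum_{j,k}|\nu|^{1-2\beta_{jk}}|z_{jk}|^2\qquad\text{for }z\in\mathcal N\text{ and large }|\nu| .$$
So, given (a), $S$ is Hilbert–Schmidt if and only if each $f^{jk}$ lies in $W^{1/2-\beta_{jk},2}(\mathbb R)$. Extension by zero is bounded from $W^{s,2}(0,T)$ to $W^{s,2}(\mathbb R)$ for $s<\frac12$ [17, Chapter 1, Section 11]. Hence this condition is (b). ∎

*Proof of Corollary 3.1.* The total variation distance between the sampled laws is at most the distance between $P$ and $\tilde P$. The interpolated samples converge uniformly to the path. By lower semicontinuity under weak convergence, the distances converge. Now apply Theorem 1.1. ∎

*Proof of Corollary 3.2.* Take $\mathsf H=H\wedge\frac12$ and $\alpha_1=|H-\frac12|$. If $H<\frac12$, the drift has the form required in (1.1) after replacing $b$ by $\mathcal I^{1/2-H}b$. Condition (a) says that $\delta^{00}=0$, that $\cos(\pi\alpha_1/2)(\lambda-\tilde\lambda)=0$, and that $\delta^{11}=0$ if $2\alpha_1\le\frac12$. Condition (b) is then automatic. ∎

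*Proof of Corollary 3.3.* In case (i), include $V$ as a second coordinate. In both models, $V$ is the same measurable function of the first coordinate, because the spot variance $\sigma^2(V)$ or $\rho^2(V)$ of $X^1$ determines it. It thus suffices to compare the joint laws.

Let $\beta=|H-\frac12|$. The exponents are $0$, $\beta/2$ and $\beta$. The only nonzero entries of $\delta$ are
$$\delta^{02}=\delta^{20}=\sigma\rho(V),\qquad\delta^{11}=-2\cos(\pi\beta/2)\,\sigma\rho(V).$$
So (a) holds. Since $\sigma\rho$ is locally bi-Lipschitz, (b) holds if and only if $V\in W^{s,2}$, where $s=\frac12-\beta=H\wedge(1-H)$. If $H_V>s$, this follows a.s. from Hölder continuity.

Let $H_V\le s$, and suppose that a path of $V$ lies in $W^{H_V,2}$. Extend it by zero and apply $J_{1/2-H_V}$ to $e^{-t}V$. This shows that $Z=\mathcal I^{1/2-H_V}V$ lies in $W^{1/2,2}(0,T)$. Equivalently, $\int_0^TQ_h\,dh/h<\infty$, where
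$$Q_h=h^{-1}\int_0^{T-h}|Z_{t+h}-Z_t|^2dt .$$

But $Z$ is a coordinate of $X$. Under either law, $Q_h$ converges in probability to its quadratic variation, which is at least $\varepsilon T$. Therefore
$$|\log h_0|^{-1}\int_{h_0}^T(Q_h\wedge\varepsilon T)\,\frac{dh}h\to\varepsilon T\quad\text{in }L^1\text{ as }h_0\downarrow0 .$$
So the integral is a.s. infinite, and $P(E)=0$. ∎

*Proof of Corollary 3.4.* Under an equivalent local martingale measure, $\langle Y\rangle=\int c(Y)$. Hence $dY=c^{1/2}(Y)\,dW$ for a Brownian motion $W$. By Proposition 4.1, the measure is $\tilde P$. Now apply Theorem 1.1. ∎

## Appendix A. Kernel estimates

**Lemma A.1.** *Let $A=(\sigma,a)$ be a bounded predictable kernel, and let $Z=A\bullet B$.*

1. *If $|A|_s\le m_s$ for a predictable $m$, and $\frac12-\frac2q>\gamma$, then $\mathbb E\|Z\|_t^q\lesssim\int_0^t\mathbb Em_s^q\,ds$.*
2. *If $\sigma=0$, then $\mathbb E|Z_v-Z_u|^2\lesssim|v-u|^{1+2\alpha}$, so $Z$ has zero quadratic variation. If also $\mathbb E[A]_T^2<\infty$, then $Z=\int z$ with $z_r=\int_0^ra(r,s)\,dB_s$, and $\mathbb E\int_0^T|z|^2=\mathbb E[A]_T^2$.*
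3. *Suppose that $\sigma=0$ and $Z=\int z$, with $z$ progressive and a.s. square integrable. Then $[A]_T<\infty$ a.s. If $\mathbb E\int_0^T|z|^2<\infty$, then $\mathbb E[A]_T^2<\infty$.*

*Proof.* The integrand of $Z_v-Z_u$ is bounded by $m_s(\mathbf 1_{[u,v]}+\phi)(s)$, where $\phi(s)=\int_u^v(r-s)_+^{\alpha-1}dr$. Let $1/q'=1/2-1/q$. By Young's inequality, $\|\phi\|_{q'}\lesssim|v-u|^{1/q'}$. The inequalities of Burkholder and Hölder then give, for $u<v\le t$,
$$\mathbb E|Z_v-Z_u|^q\lesssim|v-u|^{q/2-1}\int_0^t\mathbb Em_s^q\,ds .$$
Kolmogorov's criterion proves Part 1.

For Part 2, note that $\phi\lesssim|v-u|^\alpha$ everywhere and $\phi(s)\le|v-u|(u-s)^{\alpha-1}$ for $s<u$. Hence $\|\phi\|_2^2\lesssim|v-u|^{1+2\alpha}$. The remaining assertions follow from the stochastic Fubini theorem and Itô's isometry.

For Part 3, consider the $L^2[0,T]$-valued process $\theta_s(r)=\mathbf 1_{\{r>s\}}\int_0^sa(r,y)\,dB_y$. Burkholder's inequality in Hilbert space gives $\mathbb E\|\theta_s-\theta_{s'}\|^q\lesssim|s-s'|^{\alpha q}$ for every $q\geq 2$. So $\theta$ has a continuous version with $K_0=\mathbb E\sup_s\|\theta_s\|^2<\infty$.

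Let $(\phi_i)$ be the Haar basis of $L^2([0,T];\mathbb R^d)$, and define the martingales
$$N^i_s=\int_0^s\Big(\int_y^T\phi_i(r)^\top a(r,y)\,dr\Big)dB_y=\langle\phi_i,\,z\mathbf 1_{[0,s]}+\theta_s\rangle .$$
The second expression follows by splitting the inner integral at $s$. For any stopping time $\tau\le T$, the identities of Parseval and Itô give
$$\mathbb E[A]_\tau^2=\sum_i\mathbb E(N_\tau^i)^2\le\mathbb E\int_0^\tau|z|^2+K_0 .$$
Take $\tau=T$ for the second assertion. For the first, let $\tau$ be the time at which $\int|z|^2$ reaches $N$, capped at $T$, and let $N\to\infty$. ∎

**Lemma A.2.** *Let $b(\omega,x)$ and $A(\omega,x)$ be predictable and satisfy the boundedness and Lipschitz conditions of (REG) uniformly in $\omega$. Let $\phi$ be an $\mathcal F_0$-measurable element of $\mathcal X$. Then*
$$X=\phi+\int b(X)+A(X)\bullet B$$
*has a unique solution, which is the limit of the Picard iterates. Any adapted process that solves the equation up to a stopping time agrees with $X$ up to that time. The same holds when the equation is started at time $u$ with $\mathcal F_u$-measurable data.*

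*Proof.* By Lemma A.1, the right-hand side $\Phi$ satisfies
$$\mathbb E\|\Phi(X)-\Phi(X')\|_t^q\lesssim\int_0^t\mathbb E\|X-X'\|_s^q\,ds .$$
The left-hand side is always finite, because the coefficients are bounded. This gives existence and uniqueness. For the local statement, multiply the coefficients by $\mathbf 1_{[0,\tau]}(s)$ and apply the same estimate. For the last statement, multiply them by $\mathbf 1_{(u,T]}(s)$. ∎

**Lemma A.3.** *Let $C$ be the self-adjoint operator associated with a kernel $(c,k)$. Suppose that $|C|_T\le K$, $c\ge\varepsilon\,\mathrm{Id}$ and $C\ge\varepsilon\,\mathrm{Id}$. Then there is a unique kernel $L=(c^{1/2},\ell)$ such that*

$$\ell(r,s)c_s^{1/2}+\int_0^s\ell(r,u)\ell(s,u)^\top du=k(r,s),\qquad s<r.\tag{A.1}$$

*It satisfies $LL^*=C$ and $|L|_T\lesssim1$. Its column $s$ depends measurably on the columns of $C$ up to $s$. For two such operators and every $t$,*
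$$|L-L'|_t\lesssim|C-C'|_t,\qquad[L-L']_t\asymp[C-C']_t .$$

*Proof.* We use throughout that $(r-u)^{\alpha-1}\le(r-s)^{\alpha-1}$ for $u<s<r$.

*Existence.* Suppose that (A.1) has been solved for $s\le s_0$, with $|L|_{s_0}\le M$. For the columns $s\in(s_0,s_0+h]$, the term that is quadratic in the unknown carries a factor $h^\alpha$. Picard iteration therefore extends the solution by a step $h$ that depends only on $M$ and the constants. This construction also gives measurability. It remains to find an a priori bound.

Restrict all operators to $[0,s]$. We claim that $C^{-1}$ is bounded on $L^1[0,s]$, uniformly in $s$. Let $S=-c^{-1}(C-c)$. By Young's inequality, $S$ is bounded on $L^1$, and $S^N$ maps $L^1$ to $L^2$ for a large fixed $N$. The claim follows from the $L^2$ bound on $C^{-1}$ and the identity
$$C^{-1}=\sum_{i<N}S^ic^{-1}+C^{-1}cS^Nc^{-1}.$$

Equation (A.1) says that $k(r,\cdot)^\top=L\,\ell(r,\cdot)^\top$ on $[0,s]$ for all $r\ge s$. Put $\psi=C^{-1}k(s,\cdot)^\top$. Then $\|\psi\|_{L^1}\lesssim1$, and $L^*\psi=\ell(s,\cdot)^\top$ because $L$ is injective on $L^1$. For $r>s$,
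$$\Big|\int_0^s\ell(r,u)\ell(s,u)^\top du\Big|=\Big|\int_0^sk(r,u)\psi(u)\,du\Big|\lesssim(r-s)^{\alpha-1}.$$
Inserting this in (A.1) gives the a priori bound.

*Lipschitz estimate and uniqueness.* The difference $e=\ell-\ell'$ satisfies

$$e(r,s)c_s^{1/2}=(k-k')(r,s)-\ell'(r,s)\big(c_s^{1/2}-c_s'^{1/2}\big)-(\mathcal T_1e+\mathcal T_2e)(r,s),\tag{A.2}$$

where
$$\mathcal T_1e(r,s)=\int_0^se(r,u)\ell(s,u)^\top du,\qquad\mathcal T_2e(r,s)=\int_0^s\ell'(r,u)e(s,u)^\top du .$$
Hence
$$|L-L'|_t\lesssim|C-C'|_t+\int_0^t(t-u)^{\alpha-1}|L-L'|_u\,du,$$
and the singular Gronwall lemma gives the first estimate. It also gives uniqueness.

*Hilbert–Schmidt estimate.* We may assume that $c=c'$ a.e. on $[0,t]$, since otherwise both sides are infinite. Consider only the columns $s\le t$, and give column $s$ the weight $\exp(-\Lambda s)$. For the weighted essential supremum version of $|\cdot|_t$, both $\mathcal T_1$ and $\mathcal T_2$ have norm $O(\Lambda^{-\alpha})$.

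The same bound holds for the weighted $L^2$ norm. For $\mathcal T_1$, this is Young's inequality in $s$, with $r$ fixed. For $\mathcal T_2$, Minkowski's inequality gives
$$\|\mathcal T_2e(\cdot,s)\|_{L^2(s,T)}\lesssim\int_0^s(s-u)^{\alpha-1/2}|e(s,u)|\,du .$$
Now apply the Cauchy–Schwarz inequality, using $\int_0^\infty y^{2\alpha-1}\exp(-2\Lambda y)\,dy\lesssim\Lambda^{-2\alpha}$, and integrate over $s$.

For large $\Lambda$, the Neumann series of (A.2) converges to $e$ in the supremum norm. If $[C-C']_t<\infty$, it also converges in $L^2$, which gives $[L-L']_t\lesssim[C-C']_t$. The reverse inequality follows from (A.2) and the $L^2$ boundedness of $\mathcal T_1$ and $\mathcal T_2$. ∎

## References

[1] E. Abi Jaber, C. Cuchiero, M. Larsson and S. Pulido. A weak solution theory for stochastic Volterra equations of convolution type. *Ann. Appl. Probab.* 31, 2021.

[2] D. F. Allinger and S. K. Mitter. New results on the innovations problem for non-linear filtering. *Stochastics* 4, 1981.

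[3] F. Baudoin and D. Nualart. Equivalence of Volterra processes. *Stochastic Process. Appl.* 107:327–350, 2003. Corrigendum 115:701–703, 2005.

[4] E. Bolthausen. Exact convergence rates in some martingale central limit theorems. *Ann. Probab.* 10, 1982.

[5] C. Cai, P. Chigansky and M. Kleptsyna. Mixed Gaussian processes: a filtering approach. *Ann. Probab.* 44:3032–3075, 2016.

[6] C. Cai and Y. Shang. Local asymptotic normality for mixed fractional Brownian motion under high-frequency observation. arXiv:2601.02622, 2026.

[7] P. Cheridito. Mixed fractional Brownian motion. *Bernoulli* 7:913–934, 2001.

[8] C. H. Chong, T. Delerue and F. Mies. Rate-optimal estimation of mixed semimartingales. arXiv:2207.10464.

[9] C. H. Chong and F. Mies. Likelihood asymptotics of stationary Gaussian arrays. arXiv:2502.09229, 2025.

[10] R. Eldan, D. Mikulincer and A. Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. *Ann. Probab.* 48, 2020.

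[11] J. Feldman. Equivalence and perpendicularity of Gaussian processes. *Pacific J. Math.* 8, 1958.

[12] J. Gatheral, T. Jaisson and M. Rosenbaum. Volatility is rough. *Quant. Finance* 18:933–949, 2018.

[13] I. C. Gohberg and M. G. Krein. *Theory and Applications of Volterra Operators in Hilbert Space.* American Mathematical Society, 1970.

[14] J. Hájek. On a property of normal distributions of any stochastic process. *Czechoslovak Math. J.* 8, 1958.

[15] J. Jacod and A. N. Shiryaev. *Limit Theorems for Stochastic Processes.* Springer, second edition, 2003.

[16] K. Lê. A stochastic sewing lemma and applications. *Electron. J. Probab.* 25, 2020.

[17] J.-L. Lions and E. Magenes. *Non-Homogeneous Boundary Value Problems and Applications I.* Springer, 1972.

[18] R. S. Liptser and A. N. Shiryaev. *Statistics of Random Processes I, II.* Springer, second edition, 2001.

[19] H. van Zanten. When is a linear combination of independent fBm's equivalent to a single fBm? *Stochastic Process. Appl.* 117:57–70, 2007.
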